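\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ein}{\mathrm{e}}
\newcommand{\sca}{\mathrm{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Compact weakly Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian four-manifold is \emph{weakly Einstein} when the tensor
$R_{acde}R_b{}^{cde}$ is pointwise proportional to the metric. It is
\emph{proper} if, in addition, it is neither Einstein nor both conformally
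flat and scalar-flat. We construct what appear to be the first compact
proper examples: every two-sphere bundle over a compact surface carries
infinitely many, all real-analytic and mutually non-homothetic. Some of
these bundles admit no metric of either excluded kind. We then show that
there is no topological obstruction at all once the curvature is only
required to be bounded. On any compact four-manifold, every metric is a
$C^1$ limit of metrics with uniformly bounded curvature, of class
$W^{2,p}$ for all finite $p$, that are real-analytic and weakly Einstein
outside a closed set of measure zero. The proof uses a third result: each
weakly Einstein algebraic curvature tensor occurs at a point of some
weakly Einstein manifold.
\end{abstract}

\maketitle

\section{Introduction}\label{in}
Euh, Park and Sekigawa \cite{EPS1} gave the name \emph{weakly Einstein} to
Riemannian four-manifolds in which $\check R_{ab}=R_{acde}R_b{}^{cde}$ is
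pointwise proportional to the metric. Two classical families have this
property for algebraic reasons: Einstein metrics, and conformally flat
metrics of zero scalar curvature. As in \cite{DPS-CP}, we reserve the word
\emph{proper} for all other weakly Einstein metrics.

Few proper examples have been found. They are the EPS space \cite{EPS2},
which is the only locally homogeneous one \cite{AK}, the K\"ahler surfaces
of \cite[Sect.\,12]{DEKP}, and the conformal products of Derdzinski, Park
and Shin \cite[Sect.\,14--15]{DPS-CP}. These constructions are local or
noncompact, and the results bearing on compact manifolds have been
negative. A compact proper weakly Einstein manifold cannot be a K\"ahler
surface having a nonconstant transnormal function with a holomorphic
gradient \cite[Theorem 1.4]{DEKP}. Nor can it have harmonic curvature
\cite[Sect.\,22]{DPS-CP}, or be a Ricci soliton \cite{PS}. To our
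knowledge, it has not been decided whether any compact proper weakly
Einstein manifold exists, let alone which compact four-manifolds carry
weakly Einstein metrics.

We settle the first question in Theorem~\ref{cpt}: \emph{every two-sphere
bundle over a compact surface admits infinitely many homothety types of
real-analytic proper weakly Einstein metrics}. The list includes
$S^2\times S^2$, as well as manifolds such as $S^2\times T^2$, on which
neither classical family is represented. The metrics have the form used
for Einstein metrics by Page \cite{page} and B\'erard-Bergery \cite{BB},
with a sign reversed in one of the equations.

Theorem~\ref{all} answers the second question for metrics of bounded
curvature: \emph{every compact four-manifold carries such a metric which,
off a closed set of measure zero, is real-analytic and weakly Einstein}.
The curvature has no singular part on the exceptional set, and these
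metrics are $C^1$-dense among all metrics. The analogous statement for
Einstein metrics is false, by the Gauss--Bonnet formula. We do not claim
that the metrics of Theorem~\ref{all} are of class $C^2$.

The method behind Theorem~\ref{all} is convex integration \cite{gromov}, in
the form based on laminates \cite{MS,kirchheim}. What has to be supplied is
a property of the algebraic set of weakly Einstein curvature tensors,
established in Sect.\,\ref{tl}, along with enough exact local solutions.
The closest geometric result known to us is that of B\"ar and Hanke
\cite{BH}, who obtain, on any manifold, $C^{1,1}$ metrics of constant
curvature on a dense open set. The complement of their set must in general
have positive measure, so that the equation does not hold almost everywhere.

The local solutions come from Theorem~\ref{rlz}, which realizes
\emph{every} weakly Einstein algebraic curvature tensor by a weakly
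Einstein metric. These tensors were classified in \cite{DPS-CT}, and the
ones occurring in the earlier examples are identified in \cite{DPS-CT} and
\cite[Sect.\,21]{DPS-CP}. For Einstein tensors the realization is due to
Gasqui \cite{gasqui}.

The three theorems are stated in Sect.\,\ref{et} and proved in
Sect.\,\ref{dm}--\ref{pa}. Sect.\,\ref{pn} lists some consequences and the
questions left open.

\section{Preliminaries}\label{pr}
Manifolds are connected and have no boundary, and tensor fields are smooth
unless stated otherwise. We write $R,\ein,\sca$ for the curvature tensor,
the traceless Ricci tensor and the scalar curvature. In an orthonormal
basis $u_0,\dots,u_3$, the sectional curvatures are $R_{abab}$. The
indices $a,b,c,d$ range over $\{0,1,2,3\}$, and $(i,j,k)$ is always a cyclic
permutation of $(1,2,3)$. The norm $|\cdot|$ of matrices is the Euclidean
one.

Let $\cR$ be the space of algebraic curvature tensors in $\bbR^4$. We treat
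$R\in\cR$ as a self-adjoint operator on bivectors, with
$\langle R(u_a\wedge u_b),u_c\wedge u_d\rangle=R_{abcd}$, and set
$\|R\|^2=\tr R^2$. A positive orthonormal basis $u_0,\dots,u_3$ gives the
bases $(u_0\wedge u_i\pm u_j\wedge u_k)/\sqrt2$ of the spaces of self-dual
and anti-self-dual bivectors. In these bases
\begin{equation}\label{blk}
R=\begin{bmatrix}A&B\\B^T&C\end{bmatrix},\quad\text{abbreviated as }
R=[A,B,C],
\end{equation}
where the $3\times3$ blocks are arbitrary except that $A,C$ are symmetric
and $\tr A=\tr C$. See \cite[Ch.\,1]{besse}. One has $\ein=0$ if and only
if $B=0$, while $A=C=0$ means that both $\sca$ and the Weyl tensor vanish.
Since $\SO(4)$ covers $\SO(3)\times\SO(3)$, its action on $\cR$ consists of
the isometries
\begin{equation}\label{act}
[A,B,C]\mapsto[PAP^T,\,PBQ^T,\,QCQ^T],\qquad P,Q\in\SO(3).
\end{equation}

We call $R$ \emph{normal} in the basis $u_0,\dots,u_3$ if all its
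components with exactly three distinct indices vanish or, equivalently, if
$A,B,C$ are diagonal. Then $R$ is determined by
\[
p_i=R_{0i0i},\qquad q_i=R_{jkjk},\qquad m_i=R_{0ijk},\qquad\text{where }
m_1+m_2+m_3=0,
\]
and one has $\sca=2\sum_i(p_i+q_i)$, as well as
\begin{equation}\label{dia}
\begin{array}{l}
A_{ii}+C_{ii}=p_i+q_i,\quad A_{ii}-C_{ii}=2m_i,\quad 2B_{ii}=p_i-q_i,\\[2pt]
\|R\|^2=\sum_i(p_i^2+q_i^2+2m_i^2).
\end{array}
\end{equation}
For normal $R$ the tensor $\check R$ is diagonal, with
$\check R_{00}=2(p_1^2+p_2^2+p_3^2+|m|^2)$ and
$\check R_{ii}=2(p_i^2+q_j^2+q_k^2+|m|^2)$. Therefore,
\begin{equation}\label{iff}
\text{a normal $R$ is weakly Einstein if and only if }\,p_i^2=q_i^2\,
\text{ for }i=1,2,3.
\end{equation}

\begin{rem}\label{nrm}
Every weakly Einstein $R\in\cR$ is normal in some positive orthonormal
basis. This is \cite[Theorem 1.1]{DPS-CT}; see also
\cite[Theorem 5.1]{DPS-CP}.
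\end{rem}

\begin{rem}\label{gbo}
On a compact four-manifold, the Gauss--Bonnet formula \cite[Ch.\,6]{besse}
reads $8\pi^2\chi(M)=\int_M(|A|^2+|C|^2-2|B|^2)$, while
$\|R\|^2=|A|^2+|C|^2+2|B|^2$. Thus $\int_M\|R\|^2$ equals $8\pi^2\chi(M)$
for Einstein metrics, and $-8\pi^2\chi(M)$ for conformally flat scalar-flat
ones.
\end{rem}

\section{Existence theorems}\label{et}
By `real-analytic' we mean real-analytic in suitable smooth local
coordinates.

\begin{thm}\label{cpt}
Let $M$ be the total space of any $S^2$ bundle over a compact surface
$\varSigma$, with neither $M$ nor $\varSigma$ assumed orientable. Then $M$
carries a sequence of real-analytic proper weakly Einstein metrics along
which $\int_M\|R\|^2\to\infty$. In particular, they represent infinitely
many homothety types.
\end{thm}

A metric of Sobolev class $W^{2,p}$, with $p>4$, is of class $C^1$. The
usual coordinate formula defines its curvature tensor as an $L^p$ tensor
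field.

\begin{thm}\label{all}
There exists a constant $C_0$ with the following property. Let $(M,g_0)$ be
any compact Riemannian four-manifold, let $\varLambda>C_0\max_M\|R_{g_0}\|$,
and let $\ve>0$. Then there are a Riemannian metric $g$ on $M$ and an open
set $U\subseteq M$, with $M\smallsetminus U$ of measure zero, such that
\begin{enumerate}
\item[(i)] $g$ is of class $W^{2,p}$ for all $p<\infty$, and
$\|g-g_0\|_{C^1}<\ve$,
\item[(ii)] $\|R_g\|<\varLambda$ almost everywhere,
\item[(iii)] on $U$ the metric $g$ is real-analytic and weakly Einstein,
and it is proper on at least one component of $U$.
\end{enumerate}
\end{thm}

\begin{thm}\label{rlz}
Every weakly Einstein algebraic curvature tensor in dimension four is, up to
a linear isometry, the curvature tensor at some point of a real-analytic
weakly Einstein metric. The metric may be chosen to be an
$\mathrm{SU}(2)$-invariant one on the product of an open interval and
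$\mathrm{SU}(2)$.
\end{thm}

\section{Diagonal metrics of cohomogeneity one}\label{dm}
Let a three-dimensional Lie group $G$ have a basis $X_1,X_2,X_3$ of
left-invariant vector fields with $[X_j,X_k]=\lambda_iX_i$, and let
$\sigma_1,\sigma_2,\sigma_3$ be the dual $1$-forms. On the product of an
open interval and $G$ we consider the metric
\begin{equation}\label{met}
g=dt^2+f_1^2\sigma_1^2+f_2^2\sigma_2^2+f_3^2\sigma_3^2,
\end{equation}
where $f_i$ are positive functions of $t$. With a dot denoting $d/dt$, and
following \cite{milnor}, we define $\gamma_i$ and $\eta_i$ by
\begin{equation}\label{gam}
\gamma_j+\gamma_k=\frac{\lambda_if_i}{f_jf_k},\qquad
\eta_i=\frac{\dot f_i}{f_i}.
\end{equation}

\begin{lem}\label{crv}
The curvature tensor of \eqref{met} is normal in the frame
$u_0=\partial/\partial t$, $u_i=X_i/f_i$, and
\begin{equation}\label{pqm}
\begin{array}{l}
p_i=-\ddot f_i/f_i,\qquad
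q_i=\gamma_i(\gamma_j+\gamma_k)-\gamma_j\gamma_k-\eta_j\eta_k,\\[2pt]
m_i=\gamma_j(\eta_i-\eta_k)+\gamma_k(\eta_i-\eta_j).
\end{array}
\end{equation}
\end{lem}
\begin{proof}
Reversing the signs of two of the $X_i$ is a Lie-algebra automorphism, and
so it is induced by a local isometry fixing any given point. Each component
with exactly three distinct indices changes sign under one of these
isometries, which proves normality.

Next, $[u_0,u_i]=-\eta_iu_i$ and $[u_j,u_k]=(\gamma_j+\gamma_k)u_i$. The
formulae $\nabla_{u_0}u_a=0$,
\[
\nabla_{u_i}u_0=\eta_iu_i,\quad\nabla_{u_i}u_i=-\eta_iu_0,\quad
\nabla_{u_i}u_j=\gamma_iu_k,\quad\nabla_{u_i}u_k=-\gamma_iu_j
\]
define a torsion-free metric connection, which is thus the Levi-Civita
connection. For $D_{ab}=[\nabla_{u_a},\nabla_{u_b}]-\nabla_{[u_a,u_b]}$
they give \eqref{pqm}, since $p_i=g(D_{0i}u_i,u_0)$,
$q_i=g(D_{jk}u_k,u_j)$ and $m_i=g(D_{jk}u_i,u_0)$.
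\end{proof}

\section{Proof of Theorem~\ref{rlz}}\label{pz}
By Remark~\ref{nrm} and \eqref{iff}, the given tensor is normal in some
basis, with parameters $p_i^*,q_i^*,m_i^*$ such that
$p_i^*=\epsilon_iq_i^*$ for some signs $\epsilon_i=\pm1$.

The formulae for $q_i$ and $m_i$ in \eqref{pqm} define a homogeneous
quadratic mapping $\varPsi:(\gamma,\eta)\mapsto(q,m)$ from $\bbR^6$ into the
five-dimensional space where $m_1+m_2+m_3=0$. It vanishes at the point
$\gamma=\eta=(1,1,1)$. Its differential at that point is given by
\[
dq_i=2\,d\gamma_i-d\eta_j-d\eta_k,\qquad dm_i=2\,d\eta_i-d\eta_j-d\eta_k,
\]
and is surjective. The $\varPsi$-image of the open cone on which all
$\gamma_i$ are positive therefore contains a neighborhood of $0$. By
homogeneity, this image is the whole five-dimensional space.

Choose $(\gamma,\eta)$ in the cone with $\varPsi(\gamma,\eta)=(q^*,m^*)$.
Let $G=\mathrm{SU}(2)$, with $\lambda_1=\lambda_2=\lambda_3=2$. The initial
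data
\[
f_i(0)=2\,[(\gamma_i+\gamma_j)(\gamma_i+\gamma_k)]^{-1/2},\qquad
\dot f_i(0)=\eta_if_i(0)
\]
realize our $(\gamma,\eta)$ in \eqref{gam} at $t=0$. With these data we
solve, near $t=0$, the system
\begin{equation}\label{sys}
\ddot f_i=-\epsilon_if_iq_i,\qquad i=1,2,3,
\end{equation}
in which $q_i$ is the rational function of $f_1,f_2,f_3$ and their first
derivatives given by \eqref{gam}--\eqref{pqm}. The solution is
real-analytic. By Lemma~\ref{crv}, the resulting metric \eqref{met} has
$p_i=\epsilon_iq_i$ everywhere, and so it is weakly Einstein. At $t=0$ its
curvature parameters are $p_i^*,q_i^*,m_i^*$.\qed

\section{Two lemmas needed for Theorem~\ref{cpt}}\label{tw}
For a constant $\kappa$, consider the linear equation
\begin{equation}\label{ode}
F''+\frac{2(3+x^2)}{(1-x^2)^2}\,F=\frac{2\kappa}{1-x^2},\qquad-1<x<1.
\end{equation}

\begin{lem}\label{slp}
Given $\kappa$, for every sufficiently large $\alpha>0$ there exist
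$x_0\in(0,2/3)$ and an even solution $F$ of \eqref{ode} such that $F>0$ on
$(-x_0,x_0)$, while
\[
F(x_0)=0,\qquad F'(x_0)=-2\alpha,\qquad 3F(0)>\kappa.
\]
\end{lem}
\begin{proof}
The solution with $F(0)=\mu$ and $F'(0)=0$ is even and equals
$\mu v+\kappa v_1$. Here $v$ and $v_1$ do not depend on $\mu$, and $v$ solves
the homogeneous equation with $v(0)=1$, $v'(0)=0$. The coefficient of $F$ in
\eqref{ode} is at least $6$. By Sturm's comparison theorem, $v$ has a first
positive zero $x_*\le\pi/(2\sqrt6)<2/3$, and $v'(x_*)<0$.

As $\mu\to\infty$, we have $F/\mu\to v$ in $C^1([0,2/3])$. Hence, for large
$\mu$, the function $F$ has a first positive zero $x_0$, which is simple,
depends continuously on $\mu$, and tends to $x_*$. So $-F'(x_0)$ is
continuous in $\mu$ and tends to $\infty$. The intermediate value theorem
completes the proof.
\end{proof}

Now let $(\varSigma,\hat g)$ be a compact Riemannian surface, of area
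$|\varSigma|$. If $E$ is a Euclidean plane bundle over $\varSigma$, and we
fix an identification of $\det E$ with $\det T\varSigma$, then $E$ has an
integer Euler number. The curvature of a metric connection in $E$ is a
$2$-form twisted by the orientation bundle. Up to a sign convention, its
integral is $2\pi$ times the Euler number.

\begin{lem}\label{bdl}
Let $M$ be an $S^2$ bundle over $\varSigma$. For infinitely many positive
integers $l$, the manifold $M$ is diffeomorphic to the unit sphere bundle of
$E\oplus\mathcal L$, where $\mathcal L$ is a real line bundle and $E$ is a
plane bundle as above with the Euler number $l$. Moreover, $E$ has a metric
connection whose curvature is, up to a sign, $2\pi l/|\varSigma|$ times the
area form.
\end{lem}
\begin{proof}
By Smale's theorem \cite{smale}, the structure group of $M$ reduces to
$\mathrm O(3)$. Thus $M$ is the unit sphere bundle of a rank three vector
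bundle $V$. Set $\mathcal L=\det V\otimes\det T\varSigma$. Changing the
clutching function of $T\varSigma$ along the boundary of a disk, we get a
bundle $E$ with $\det E=\det T\varSigma$ and any prescribed Euler number $l$.
Then $w_1(E\oplus\mathcal L)=w_1(V)$, and $w_2(E\oplus\mathcal L)$ equals
$l+w_1(\varSigma)w_1(\mathcal L)$ modulo $2$. Rank three bundles over a
surface are classified by $w_1$ and $w_2$, so that
$E\oplus\mathcal L\cong V$ for all $l$ of one parity.

Finally, a twisted $2$-form with zero integral is exact. Adding a twisted
$1$-form to any metric connection in $E$, we thus obtain the required
curvature.
\end{proof}

\section{Proof of Theorem~\ref{cpt}}\label{pc}
Give $\varSigma$ a metric $\hat g$ of constant Gaussian curvature $\kappa$.
Choose $l,E,\mathcal L$ and the connection as in Lemma~\ref{bdl}, with $l$ so
large that Lemma~\ref{slp} applies to
\begin{equation}\label{alp}
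\alpha=\pi l/|\varSigma|.
\end{equation}
For the resulting $F$ and $x_0$, let $x(t)$ be the solution of
$\ddot x=F'(x)/2$ with $x(0)=0$ and $\dot x(0)=\sqrt{F(0)}$, so that
$\dot x^2=F(x)$. It is real-analytic and odd. As $x_0$ is a simple zero of
$F$, this solution increases to $x_0$ in a finite time $T$, and is even about
$t=T$. Set
\[
\phi=\dot x,\qquad\psi=\sqrt{1-x^2}.
\]
Both functions are even in $t$. About $t=T$, the function $\psi$ is even and
positive, while $\phi$ is odd, with $\dot\phi(T)=F'(x_0)/2=-\alpha$.

Let $\vartheta$ and $\pi t/(2T)$, for $|t|\le T$, be the longitude and
latitude on the unit sphere $S^2\subseteq\bbR^2\oplus\bbR$. By the parity
conditions just listed, $dt^2+(\phi/\alpha)^2d\vartheta^2$ is a
real-analytic metric, and $\psi$ a positive real-analytic function, on all of
$S^2$, including the poles. Both are invariant under
$\mathrm O(2)\times\mathrm O(1)$, and so they are well defined on each fibre
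of $M$.

We define $g$ on $M$ by using this metric along the fibres, $\psi^2\hat g$
along the horizontal distribution of our connection, and declaring the two
to be orthogonal. In local trivializations, away from the poles,
\begin{equation}\label{gdt}
g=dt^2+\phi^2\sigma^2+\psi^2\hat g,\qquad\sigma=(d\vartheta+\beta)/\alpha,
\end{equation}
where $\beta$ is the local connection form. By \eqref{alp},
$d\sigma=-2\omega$ for the area form $\omega$ of a suitable local orientation
of $\varSigma$. Shifting $\vartheta$ by a function on the base, we may
replace $\beta$ with any other local primitive of $-2\alpha\omega$, for
instance a real-analytic one. Hence $g$ is real-analytic.

For the same reason, \eqref{gdt} is locally isometric to \eqref{met} with
\[
(\lambda_1,\lambda_2,\lambda_3)=(2,\kappa/2,\kappa/2),\qquad
(f_1,f_2,f_3)=(\phi,\psi,\psi).
\]
Indeed, for these $\lambda_i$ one has $d\sigma_1=-2\sigma_2\wedge\sigma_3$,
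and $\sigma_2^2+\sigma_3^2$ projects onto a metric of Gaussian curvature
$\lambda_1\lambda_2=\kappa$ on the local space of $X_1$-orbits. Now
\eqref{gam} gives $\gamma_2=\gamma_3=\phi/\psi^2$ and
$\gamma_1=\kappa/(2\phi)-\phi/\psi^2$. Also,
\[
\phi^2=F,\quad\dot\phi=F'/2,\quad\ddot\phi=\phi F''/2,\quad
\dot\psi=-x\phi/\psi,\quad\ddot\psi=-\phi^2/\psi^3-x\dot\phi/\psi.
\]
Thus, by Lemma~\ref{crv},
\begin{equation}\label{val}
\begin{array}{l}
\displaystyle p_1=-\frac{F''}2,\qquad
q_1=\frac{\kappa}{\psi^2}-\frac{3\phi^2}{\psi^4}-\frac{\dot\psi^2}{\psi^2}
=\frac{\kappa}{1-x^2}-\frac{(3+x^2)F}{(1-x^2)^2},\\[10pt]
\displaystyle p_2=p_3=q_2=q_3=\frac{F}{(1-x^2)^2}+\frac{xF'}{2(1-x^2)}.
\end{array}
\end{equation}
Equation \eqref{ode} states precisely that $p_1=-q_1$. By \eqref{iff} and
continuity, $g$ is weakly Einstein on all of $M$. At $x=0$ we have
$\sca=8F(0)>0$ and $B_{11}=3F(0)-\kappa>0$. Hence $g$ is neither scalar-flat
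nor Einstein, and so it is proper.

Finally, the volume element is $\alpha^{-1}\psi^2\,dx\,d\vartheta\,\omega$,
and the integral of $F''$ over $[-x_0,x_0]$ equals $-4\alpha$. The Schwarz
inequality, \eqref{alp} and $x_0<2/3$ give
\[
\int_M\|R\|^2\,\ge\int_Mp_1^2\,\ge\,\frac{2\pi|\varSigma|}{\alpha}\,
(1-x_0^2)\,\frac{(4\alpha)^2}{8x_0}\,=\,4\pi^2l\,\frac{1-x_0^2}{x_0}\,
>\,3\pi^2l.
\]
The left-hand side is a homothety invariant, and $l$ may be taken
arbitrarily large.\qed

\section{Waves}\label{wv}
Let $\xi\in\bbR^4$ be a unit vector and $h$ a symmetric $2$-tensor with
$h(\xi,\,\cdot\,)=0$. We call the tensor $w\in\cR$ given by
\begin{equation}\label{wav}
w_{abcd}=\xi_a\xi_ch_{bd}+\xi_b\xi_dh_{ac}-\xi_a\xi_dh_{bc}-\xi_b\xi_ch_{ad}
\end{equation}
a \emph{wave in the direction of} $\xi$. Waves are the curvature changes
caused by rapid one-dimensional oscillations of the metric, as we will see in
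Lemma~\ref{osc}.

The waves in the direction of a basis vector $u_a$ form a vector space. It
consists of the tensors whose only possibly-nonzero components are those
algebraically related to $w_{abac}=h_{bc}$, with $b,c\ne a$. In particular,
changing just one of the parameters $p_i,q_i$ of a normal tensor amounts to
adding a wave.

For $\xi=u_0$ one has $w=[H,H,H]$, where $H_{ij}=h_{ij}/2$ is an arbitrary
symmetric matrix, and so $\|w\|=|h|$. In view of \eqref{act},
\begin{equation}\label{hqh}
[H,\,HQ,\,Q^THQ]\ \text{ is a wave whenever $H=H^T$ and }Q\in\SO(3).
\end{equation}
Any $3\times3$ matrix $Z$ has the form $HQ$ with such $H$ and $Q$: we use the
polar decomposition, changing both signs if necessary. Thus,
\begin{equation}\label{lft}
\text{every $Z$ is the middle block of a wave $w$ with }\,\|w\|=2|Z|.
\end{equation}

For $\cS\subseteq\cR$, let $\cS'$ be the union of all segments $[R_1,R_2]$
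such that $R_1,R_2\in\cS$ and $R_2-R_1$ is a wave. As $0$ is a wave,
$\cS\subseteq\cS'$. We set $\cS^{(0)}=\cS$ and $\cS^{(n+1)}=(\cS^{(n)})'$.
These are the usual lamination hulls of finite order, cf.\ \cite{kirchheim}.

We say that $\cS$ is \emph{invariant} if it is $\mathrm O(4)$-invariant. The
operation $\cS\mapsto\cS'$ preserves inclusions, invariance, and the property
of lying in the open unit ball. It also preserves openness, as one sees by
translating segments.

\section{Three lemmas needed for Theorem~\ref{all}}\label{tl}
Let $\cK$ be the invariant set of all weakly Einstein $R\in\cR$ with
$\|R\|<1$. The goal of this section is to prove that
\begin{equation}\label{key}
\cK\ \text{ lies in the interior of }\ \cK^{(20)}.
\end{equation}
For a tensor $R$ normal in a given basis we set
\[
\nu(R)=2\sum_i\left[\max(p_i^2,q_i^2)+m_i^2\right].
\]
By \eqref{dia} and \eqref{iff}, $\nu(R)=\|R\|^2$ when $R$ is also weakly
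Einstein.

\begin{lem}\label{one}
If $R$ is normal and $\nu(R)<1$, then $R\in\cK^{(3)}$.
\end{lem}
\begin{proof}
If, say, $|p_1|\le|q_1|$, then $R$ lies between the two tensors obtained by
replacing $p_1$ with $\pm q_1$. They differ by a wave and have the same $\nu$
as $R$. Repeating this for $i=2$ and $i=3$, we arrive at tensors which belong
to $\cK$ by \eqref{iff}.
\end{proof}

\begin{lem}\label{two}
Every Einstein tensor $R_*\in\cK$ is an interior point of $\cK^{(16)}$.
\end{lem}
\begin{proof}
Using \eqref{act}, we may assume that $R_*=[A_*,0,C_*]$ with $A_*,C_*$
diagonal, the diagonal entries of $A_*$ being nondecreasing, and those of
$C_*$ nonincreasing. Set $X_*=(A_*+C_*)/2$ and $Y_*=(A_*-C_*)/2$. If two
diagonal entries of $Y_*$ coincide, then so do the corresponding entries of
$A_*$, of $C_*$, and hence of $X_*$. Therefore $X_*=\varPhi(Y_*)$ for some
polynomial $\varPhi$.

We first show that there exists $\delta>0$ such that
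\begin{equation}\label{sta}
\text{if $R=[A,\beta I,C]$, with $\beta>0$ and $\|R-R_*\|<\delta$, then }
R\in\cK^{(7)}.
\end{equation}
Write $X=(A+C)/2$, $Y=(A-C)/2$ and $Z=\varPhi(Y)-X$. Fix an orthonormal basis
of $\bbR^3$ diagonalizing $Z$, and let $D_1,\dots,D_4$ be the four elements
of $\SO(3)$ that are diagonal in it. Then $\sum_nD_n=0$ and
\[
Z=\sum_{n=1}^4t_nD_n,\qquad\text{where }\,
t_n=|Z|+\tfrac14\tr(ZD_n)\in[\,0,2|Z|\,].
\]
Each $w_n=[D_n,I,D_n]$ is a wave, by \eqref{hqh} with $H=Q=D_n$. Set $R_0=R$
and $R_n=R_{n-1}+t_nw_n$. The middle block of $R_n$ is $\beta_nI$, for
$\beta_n=\beta+t_1+\dots+t_n>0$. Thus $R_{n-1}$ lies on the segment, parallel
to $w_n$, which joins $R_n$ to the \emph{Einstein} tensor
$R_{n-1}-\beta_{n-1}w_n$.

As $R\to R_*$, both $\beta$ and $Z$ tend to $0$. So, for small $\delta$,
these four Einstein tensors lie in $\cK$. Furthermore,
\[
R_4=[\varPhi(Y)+Y,\ \beta_4I,\ \varPhi(Y)-Y]
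\]
is normal in a suitable basis, as one sees by diagonalizing $Y$ and using
\eqref{act} with $P=Q$. If $y_i$ are the eigenvalues of $Y$, then \eqref{dia}
gives
\[
\nu(R_4)=2\sum_i\left[(|\varPhi(y_i)|+\beta_4)^2+y_i^2\right].
\]
As $R\to R_*$, this tends to $2|X_*|^2+2|Y_*|^2=\|R_*\|^2<1$. For small
$\delta$, Lemma~\ref{one} thus yields $R_4\in\cK^{(3)}$. Going back along the
four segments, we obtain \eqref{sta}.

Next, let $\cG=\{Q\in\SO(3):|QC_*Q^T-C_*|<\delta/2\}$. By \eqref{act}, the
tensor $[A,\beta Q,C]$ is equivalent to $[A,\beta I,QCQ^T]$. If $Q\in\cG$ and
the former is within $\delta/2$ of $R_*$, then the latter is within $\delta$
of $R_*$. Hence, by \eqref{sta},
\begin{equation}\label{stb}
\text{if $R=[A,B,C]$, with $B\in\beta\cG$, $\beta>0$ and
$\|R-R_*\|<\delta/2$, then }R\in\cK^{(7)}.
\end{equation}

We claim that $0$ is an interior point of the convex hull of $\cG$ in the
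space of all $3\times3$ matrices. Otherwise, some nonzero linear functional
$\ell$ would be nonnegative on $\cG$. The set $\cG$ is nonempty and open in
$\SO(3)$. It is also invariant under left multiplication by the four diagonal
matrices in $\SO(3)$, as they commute with $C_*$. Since these four matrices
have zero sum, $\ell$ would vanish on $\cG$. By analyticity it would vanish
on $\SO(3)$, which spans the whole space. This proves the claim.

Fix $\beta=\delta/252$. We now verify, by induction on $n=0,\dots,9$, that
\begin{equation}\label{stc}
\begin{array}{l}
R\in\cK^{(7+n)}\text{ whenever }\|R-R_*\|<\delta/2-7n\beta\text{ and the
middle block}\\
\text{$B$ of $R$ is a convex combination of at most $n+1$ points of }\beta\cG.
\end{array}
\end{equation}
The case $n=0$ is \eqref{stb}. For $n\ge1$, write
$B=(1-\tau)\beta Q+\tau B_1$, where $0\le\tau\le1$, $Q\in\cG$, and $B_1$ is a
convex combination of at most $n$ points of $\beta\cG$. By \eqref{lft},
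$B_1-\beta Q$ is the middle block of a wave $w$ with
$\|w\|\le4\sqrt3\,\beta<7\beta$. Now $R$ lies between $R-\tau w$ and
$R+(1-\tau)w$, whose middle blocks are $\beta Q$ and $B_1$. Both satisfy the
hypotheses of \eqref{stc} for $n-1$, which completes the induction.

Finally, if $R$ is close enough to $R_*$, then $\|R-R_*\|<\delta/4$ and $B$
lies in the convex hull of $\beta\cG$. By Carath\'eodory's theorem, $B$ is a
convex combination of at most ten points of $\beta\cG$. Now \eqref{stc} with
$n=9$ gives $R\in\cK^{(16)}$.
\end{proof}

\begin{lem}\label{thr}
Every $P\in\cK$ is an interior point of $\cK^{(20)}$.
\end{lem}
\begin{proof}
Fix a basis $u_0,\dots,u_3$ in which $P$ is normal (Remark~\ref{nrm}). For
each $a$, let $w_a$ be the wave in the direction of $u_a$ whose addition
changes every $P_{abab}$ into $P_{cdcd}$, where
$\{a,b,c,d\}=\{0,1,2,3\}$, and leaves the other independent components
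unchanged. Then $P+w_a$ is normal with $p_i=q_i$, and hence Einstein. By
\eqref{iff}, it has the same norm as $P$. According to Lemma~\ref{two}, we
may fix $\tau>0$ so small that
\begin{equation}\label{tau}
P+w_a-\tau\sum_{b<a}w_b\ \text{ is an interior point of $\cK^{(16)}$ for
each }a,
\end{equation}
and, in addition, $\nu(P-\tau\sum_aw_a)<1$.

Any $R\in\cR$ can be written as $R=R^\circ+z_0+\dots+z_3$. Here $R^\circ$ is
normal in our basis, and $z_a$ is the wave in the direction of $u_a$ that
collects the components $R_{abac}$ with $a,b,c$ distinct. As $R\to P$, we
have $R^\circ\to P$ and $z_a\to0$. Each $v_a=z_a+\tau w_a$ is a wave. Set
\[
R_0=R,\qquad R_{a+1}=R_a-v_a,\qquad S_a=R_a+\tau^{-1}v_a\qquad(a=0,1,2,3).
\]
Then $R_a$ lies on the segment, parallel to $v_a$, joining $R_{a+1}$ to
$S_a$.

As $R\to P$, the tensor $S_a$ tends to the one in \eqref{tau}. So, for $R$
close to $P$, all four $S_a$ lie in $\cK^{(16)}$. For such $R$ the tensor
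$R_4=R^\circ-\tau\sum_aw_a$ is normal and has $\nu(R_4)<1$, so that
$R_4\in\cK^{(3)}$ by Lemma~\ref{one}. Consequently, $R_3\in\cK^{(17)}$,
$R_2\in\cK^{(18)}$, $R_1\in\cK^{(19)}$ and $R\in\cK^{(20)}$.
\end{proof}

This proves \eqref{key}. We denote by $\cO$ the interior of $\cK^{(20)}$, and
set $\cU=\cO^{(20)}$. Both sets are open, invariant, and contained in the
open unit ball, and $\cK\subseteq\cO\subseteq\cU$.

\section{Local modifications of metrics}\label{lm}
Fix a compact Riemannian four-manifold $(M,g_0)$. Volumes $|\varOmega|$ and
the $C^1$ and $C^2$ norms refer to $g_0$ and its Levi-Civita connection.
Throughout this section $g$ is a smooth metric with $g_0/2\le g\le2g_0$, the
set $\varOmega\subseteq M$ is open, and $0<\ve<1/2$. For an invariant set
$\cS$, the condition $R_g\in\cS$ makes sense at each point.

By an \emph{$\ve$-modification of $g$ within $\varOmega$} we mean a smooth
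metric $\tilde g$ such that
\begin{equation}\label{mod}
\tilde g-g\text{ has compact support in }\varOmega,\quad
\|\tilde g-g\|_{C^1}<\ve,\quad\|\tilde g-g\|_{C^2}\le C_1.
\end{equation}
Here $C_1$ is a numerical constant, independent of all the data, and large
enough for the two proofs below. We also set $\theta=1/100$, and fix a smooth
function $\zeta:\bbR^4\to[0,1]$, compactly supported in the open unit ball,
with $\zeta(y)=1$ for $|y|\le1/2$.

\begin{rem}\label{crd}
We will work in $g$-normal coordinates $y$ at a point $x$, on balls
$|y|\le r$ of small radius. For any metric $\tilde g$,
\begin{equation}\label{rco}
2\tilde R_{abcd}=\partial_b\partial_c\tilde g_{ad}
+\partial_a\partial_d\tilde g_{bc}-\partial_a\partial_c\tilde g_{bd}
-\partial_b\partial_d\tilde g_{ac}+\dots,
\end{equation}
where the omitted terms are smooth functions of $\tilde g$ and its first
derivatives. Suppose that $r$ and the $C^1$ norm of $\tilde g-g$ tend to $0$,
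while the second derivatives of $\tilde g$ stay bounded. Then
$\tilde R_{abcd}$ differ by $o(1)$ from the components in the orthonormalized
coordinate frame. Similarly, the second covariant derivatives of
$\tilde g-g$, relative to $g_0$, differ by $o(1)$ from its second partial
derivatives. As $g_0/2\le g\le2g_0$, a numerical bound on the latter yields
the last inequality in \eqref{mod}.
\end{rem}

\begin{lem}\label{osc}
Let $\cS$ be an open invariant subset of the unit ball in $\cR$. If
$R_g\in\cS'$ on $\varOmega$, then there is an $\ve$-modification $\tilde g$
of $g$ within $\varOmega$ such that $R_{\tilde g}\in\cS'$ on $\varOmega$, and
$R_{\tilde g}\in\cS$ on an open subset of $\varOmega$ of volume at least
$\theta|\varOmega|$.
\end{lem}
\begin{proof}
Fix a smooth function $f$ on $\bbR$, of period $1$, with $|f''|\le1$
everywhere and $f''=1$ on $[0,1/3]$. Let $x\in\varOmega$, and let $R\in\cS'$
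represent $R_g$ at $x$ in normal coordinates $y$. Thus $R$ lies on a segment
parallel to a wave, with both ends in $\cS$. Write the nearer end as $R+w$,
where $w$ is given by \eqref{wav}. Then $|h|=\|w\|\le1$, and
$[R-w,R+w]\subseteq\cS'$. Choose $\delta>0$ so that the
$\delta$-neighborhood of $[R-w,R+w]$ lies in $\cS'$, and that of $R+w$ in
$\cS$.

On the ball $|y|\le r$, set
\[
\tilde g_{ab}=g_{ab}-2N^{-2}\zeta(y/r)\,f(N\langle\xi,y\rangle)\,h_{ab}.
\]
For fixed $r$, as $N\to\infty$, the perturbation tends to $0$ in $C^1$, and
its second partial derivatives are bounded by $2+o(1)$. By \eqref{rco}, it
changes the coordinate components of the curvature tensor by
\[
\zeta(y/r)\,f''(N\langle\xi,y\rangle)\,w_{abcd}+o(1).
\]
So, for every sufficiently small $r$, and then for $N$ large enough,
Remark~\ref{crd} shows that \eqref{mod} holds and that $R_{\tilde g}$ is
everywhere on the ball within $\delta$ of $R+\zeta f''w$.

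Hence $R_{\tilde g}\in\cS'$ on the ball. Also, $R_{\tilde g}\in\cS$ wherever
$|y|<r/2$ and $N\langle\xi,y\rangle\in(0,1/3)+\mathbb Z$. As $N\to\infty$,
the proportion of the coordinate volume of the ball taken up by this open set
tends to $1/48$. For small $r$ and large $N$, its proportion of the
$g_0$-volume thus exceeds $1/50$.

By Vitali's covering theorem, finitely many disjoint closed balls of this
kind, contained in $\varOmega$, cover at least half of the volume of
$\varOmega$. We perform the above modification in each of them.
\end{proof}

\begin{lem}\label{ins}
There exists an open invariant set $\cW$, with
$\cK\subseteq\cW\subseteq\cO$, having the following property. If $R_g\in\cW$
on $\varOmega$, then there are an $\ve$-modification $\tilde g$ of $g$ within
$\varOmega$, and finitely many disjoint closed coordinate balls in
$\varOmega$, of total volume at least $\theta|\varOmega|$, such that
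$R_{\tilde g}\in\cO$ on $\varOmega$, while $\tilde g$ is real-analytic and
weakly Einstein in the interior of each ball.
\end{lem}
\begin{proof}
Let $R$ represent $R_g$ at a point $x\in\varOmega$ in normal coordinates $y$,
and let $P\in\cK$. Theorem~\ref{rlz} provides a real-analytic weakly Einstein
metric $g^P$ near $0\in\bbR^4$, for which $y$ are normal coordinates and $P$
is the curvature tensor at $0$. The Taylor expansion of a metric in normal
coordinates gives
\[
g^P_{ab}-g_{ab}=\tfrac13(R-P)_{acbd}\,y^cy^d+O(|y|^3).
\]
On the ball $|y|\le r$, set
\begin{equation}\label{glu}
\tilde g=g+\zeta(y/r)\,(g^P-g).
\end{equation}
As $r\to0$, the perturbation tends to $0$ in $C^1$, and its second partial
derivatives are bounded by a numerical constant times $\|R-P\|$, plus $O(r)$.
By Remark~\ref{crd}, there is a numerical constant $L\ge1$ such that, on the
whole ball,
\begin{equation}\label{est}
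\|R_{\tilde g}-P\|\le L\|R-P\|+o(1).
\end{equation}

Let $d(P)$ be the distance from $P$ to $\cR\smallsetminus\cO$. It is positive
by \eqref{key}, and at most $1$. We define $\cW$ to be the set of all $R$
such that
\begin{equation}\label{dfw}
L\|R-P\|<d(P)\quad\text{for some }P\in\cK.
\end{equation}
This set is open and invariant, and $\cK\subseteq\cW\subseteq\cO$.

If \eqref{dfw} holds and $r$ is small, then \eqref{glu} is an
$\ve$-modification of $g$, and \eqref{est} gives $R_{\tilde g}\in\cO$ on the
ball. Moreover, $\tilde g=g^P$ on the concentric ball $|y|\le r/2$, which
takes up more than $1/17$ of the volume. Vitali's theorem now completes the
proof, just as in Lemma~\ref{osc}.
\end{proof}

\section{Proof of Theorem~\ref{all}}\label{pa}
With $L$ and $d$ as in the last proof, let $C_0=4L/d(0)$. Replacing $g_0$ by
$\varLambda g_0$, we may assume that $\varLambda=1$, so that
$\|R_{g_0}\|<d(0)/(4L)$ and, in particular, $R_{g_0}\in\cO$ everywhere. We
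may also assume that $\ve<1/2$.

We begin by inserting one proper piece. Let $P$ be normal, with
$p=(-\tau,\tau,\tau)$, $q=(\tau,\tau,\tau)$ and $m=0$, where $\tau>0$ is so
small that $\|P\|<d(0)/(4L)$. Then $P\in\cK$, and $P$ has $\sca\ne0$ and
$\ein\ne0$. Since $d(P)>3d(0)/4$, the inequality in \eqref{dfw} holds for the
curvature tensor $R$ of $g_0$ at any point. We apply \eqref{glu} at one point.
This gives an $(\ve/4)$-modification $g_1$ of $g_0$, with $R_{g_1}\in\cO$
everywhere, which is real-analytic and proper weakly Einstein in the interior
of a closed coordinate ball. Let $\varOmega_1$ be the complement of that ball.

We now construct, inductively, smooth metrics $g_n$ and open sets
$\varOmega_n$, $n\ge1$, such that
\begin{enumerate}
\item[(a)] $R_{g_n}\in\cU$ on $M$,
\item[(b)] $M\smallsetminus\varOmega_n$ is a finite union of disjoint closed
coordinate balls, in the interiors of which $g_n$ is real-analytic and weakly
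Einstein,
\item[(c)] $\varOmega_{n+1}\subseteq\varOmega_n$ and
$|\varOmega_{n+1}|\le(1-\theta^{41})|\varOmega_n|$,
\item[(d)] $g_{n+1}-g_n$ has compact support in $\varOmega_n$, its $C^1$ norm
is less than $2^{-n-2}\ve$, and its $C^2$ norm is at most $41C_1$.
\end{enumerate}

Given $g_n$ and $\varOmega_n$, we carry out $41$ successive
$(2^{-n-2}\ve/41)$-modifications. All the metrics arising in this way are
within $\ve<1/2$ of $g_0$, as Sect.\,\ref{lm} requires.

On $\varOmega_n$ the curvature lies in $\cU=\cO^{(20)}$. We apply
Lemma~\ref{osc} twenty times, with $\cS=\cO^{(19)},\dots,\cO^{(0)}$. The first
application is within $\varOmega_n$, and each later one is within the open
subset produced by its predecessor. We get an open set of volume at least
$\theta^{20}|\varOmega_n|$ on which the curvature lies in $\cO$.

Since $\cO\subseteq\cK^{(20)}\subseteq\cW^{(20)}$, we may continue with
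$\cS=\cW^{(19)},\dots,\cW^{(0)}$. This yields an open set of volume at least
$\theta^{40}|\varOmega_n|$ on which the curvature lies in $\cW$. Within that
set we apply Lemma~\ref{ins}. We call the resulting metric $g_{n+1}$, and
obtain $\varOmega_{n+1}$ by removing from $\varOmega_n$ the closed balls
provided by that lemma.

Each set $\cS'$ used above is contained in $\cO^{(20)}=\cU$, because
$\cW\subseteq\cO$. So the curvature never leaves $\cU$, and we have (a) for
$g_{n+1}$. Conditions (b)--(d) are clear from the construction.

By (d), the metrics $g_n$ converge in $C^1$ to a metric $g$ with
$\|g-g_0\|_{C^1}<\ve$. For any finite $p\ge1$, (d) also bounds the $W^{2,p}$
norm of $g_{n+1}-g_n$ by a constant times $|\varOmega_n|^{1/p}$. This is
summable by (c). Hence $g_n\to g$ in $W^{2,p}$, proving (i).

Let $U$ be the union of the interiors of all the balls in (b). Its complement
is contained in the union of $\bigcap_n\varOmega_n$ and countably many
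spheres, and so it has measure zero. By (c) and (d), $g=g_n$ on
$M\smallsetminus\varOmega_n$. Thus (b) and our choice of the first ball give
(iii). Finally, (a) gives $\|R_g\|<1$ on $U$, which is (ii).\qed

\section{Properties of the new examples}\label{pn}
The manifolds of Theorem~\ref{cpt} have $\chi(M)=2\chi(\varSigma)$. For
$\varSigma=S^2$ they are $S^2\times S^2$ and
$\mathbb{C}\mathrm P^2\#\overline{\mathbb{C}\mathrm P}{}^2$. When
$\chi(\varSigma)<0$, they admit no Einstein metrics, by Remark~\ref{gbo}.

When $\varSigma$ is a torus or a Klein bottle, the same remark shows that a
weakly Einstein metric on $M$ which is not proper would have to be flat. This
is impossible, as $\pi_2(M)\ne0$. Thus, \emph{there exist compact
four-manifolds that admit weakly Einstein metrics, all of them proper}.

Remark~\ref{gbo} also shows that, on a fixed compact manifold, the two
classical families realize at most one value of $\int_M\|R\|^2$. By
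Theorem~\ref{cpt}, weakly Einstein metrics obey no such bound. The metrics
\eqref{gdt} are invariant under the fibrewise antipodal map, and so
Theorem~\ref{cpt} holds for the associated $\bbR\mathrm P^2$ bundles as well.

The proof of Theorem~\ref{all} has a consequence for smooth metrics. On every
compact four-manifold, the smooth metrics $g_n$ stay in a prescribed $C^1$
neighborhood of $g_0$ and have uniformly bounded curvature. At the same time,
they are weakly Einstein outside sets whose volumes tend to $0$.

In particular, no relation among the characteristic numbers can be derived by
integrating a pointwise inequality valid for weakly Einstein curvature
tensors, unless that relation holds for all compact four-manifolds. There is
thus no analog of the Berger or Hitchin--Thorpe inequality of this kind.

Two questions remain open. We do not know whether every compact four-manifold
admits a \emph{smooth} weakly Einstein metric. Nor do our results decide
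whether a compact proper weakly Einstein manifold can be a K\"ahler surface,
a question raised in \cite{DEKP}.

\end{document}
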